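\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BAD}{\text{\tt BAD}}
\newcommand{\Per}{\text{\tt Per}}
\newcommand{\Prob}{\text{\tt Prob}}
\DeclareMathOperator{\dist}{dist}
\newenvironment{named}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Rational ergodicity: a short proof]{A short proof of rational ergodicity for step function skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Aaronson, Bromberg and Chandgotia that rational step function skew products over quadratic rotations are boundedly rationally ergodic, with return sequence of order $N/(\log N)^{d/2}$. The proof uses no renormalization and applies to all badly approximable rotations. We also obtain ergodicity over every irrational rotation.
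\end{abstract}

\maketitle

\section*{\S0 Introduction}

Let $\T=\R/\Z$, with Lebesgue measure $m$. We call $\varphi:\T\to\R^d$ a {\it rational step function} with denominator $Q\ge2$ if it has a constant value $\Phi(j)$ on each arc $[\frac jQ,\frac{j+1}Q)$, $j\in\Z_Q$. All such functions below are {\it centered}, meaning that $\sum_j\Phi(j)=0$.

An irrational $\alpha$ determines the {\it skew product}
$$T(x,z):=(x+\alpha,\,z+\varphi(x)).$$
For $n\in\Z$ write $T^n(x,z)=(x+n\alpha,z+\varphi_n(x))$, so that $\varphi_n(x)=\sum_{i=0}^{n-1}\varphi(x+i\alpha)$ when $n\ge0$.

Let $\|t\|$ denote the distance from $t$ to $\Z$. The set of {\it badly approximable} numbers,
$$\BAD:=\{\alpha\in\R:\ \inf_{n\ge1}n\|n\alpha\|>0\},$$
contains every quadratic irrational, by Liouville's theorem.

\subsection*{Visits and bounded rational ergodicity}

Following \cite{A}, a conservative, ergodic, measure preserving transformation $T$ of a $\sigma$-finite space $(X,\mu)$ is {\it boundedly rationally ergodic} if there are a set $\Omega$ of positive, finite measure and a constant $C$ with
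$$\Big\|\sum_{n=0}^{N-1}1_\Omega\circ T^n\Big\|_{L^\infty(X)}\le C\,a_N(T)\quad(N\ge1),
\qquad a_N(T):=\sum_{n=0}^{N-1}\frac{\mu(\Omega\cap T^{-n}\Omega)}{\mu(\Omega)^2}.$$
Up to asymptotic equality, the {\it return sequence} $a_N(T)$ is the same for all such $\Omega$.

When $\varphi$ is $\Z^d$-valued we take $X=\T\times\Z^d$ and $\Omega=\T\times\{0\}$, and count visits by
$$\Psi_N(x,z):=\#\{0\le n<N:\ \varphi_n(x)=z\}.$$
Then $\sum_{n=0}^{N-1}1_\Omega(T^n(x,z))=\Psi_N(x,-z)$ and $a_N(T)=\int_\T\Psi_N(x,0)\,dx$.

Our purpose is a short proof of theorem 2 below, which contains the main theorem of \cite{ABC}. It requires a special case of the following.

\begin{named}{Theorem 1: Ergodicity}
Let $\Gamma$ be the closure in $\R^d$ of the group generated by the values of $\varphi$. For every irrational $\alpha$, the transformation $T$ of $\T\times\Gamma$ is conservative and ergodic with respect to Haar measure.
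\end{named}

In \cite[theorem 1]{ABC} this is shown when $Q$ is prime, and for general $Q$ when $\alpha$ lies in a set of full measure containing $\BAD$. Earlier cases and related results are in \cite{CK}, \cite{Oren} and \cite{CP}. We use the method of these papers, with one further step to remove the restriction on $\alpha$.

\begin{named}{Theorem 2: Rational ergodicity}
Let $\alpha\in\BAD$ and let the values of $\varphi$ generate $\Z^d$. Then $T$ is conservative and ergodic on $(\T\times\Z^d,m\times\#)$, and for $N\ge2$,
\begin{equation}\label{main}
\sup_{x\in\T,\ z\in\Z^d}\Psi_N(x,z)\ \ll\ \frac N{(\log N)^{d/2}}\ \ll\ \int_\T\Psi_N(x,0)\,dx .
\end{equation}
Consequently $T$ is boundedly rationally ergodic, with $a_N(T)\asymp N/(\log N)^{d/2}$.
\end{named}

For quadratic $\alpha$ this is \cite[theorem 3]{ABC}. The function $1_{[0,\frac12)}-1_{[\frac12,1)}$ had been treated in \cite{AK} ($\alpha$ quadratic) and \cite{ABN} ($\alpha\in\BAD$). Finer asymptotics for that function are in \cite{ADDS} and \cite{DS}, and for covers of self-similar translation flows in \cite{BFRT}. All of these works use renormalization. In \cite{ABC}, a substitution description of the orbit of $0$ leads to an affine random walk. This walk is approximated by a stationary one, and spectral perturbation theory then gives a weak local limit theorem.

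Here these steps are replaced by the contraction lemma of \S2, whose proof compares the values of a step function on the two sides of a discontinuity. Beyond this we need only Fourier series and the Cauchy--Schwarz inequality. The temporal central limit theorem \cite[theorem 2]{ABC} is a separate result, which we neither use nor reprove.

Several ingredients have precedents. Bounding visits from above by a Fourier integral, and from below by counting coincidences, goes back to \cite{AK}. A gain of the form $1-c\|\cdot\|^2$ at each scale appears, for products of renormalization matrices, in the adaptedness lemma of \cite{ABC} and in \cite{BS}. Comparing the two sides of an isolated discontinuity is a classical way to show that a step function is not a coboundary (see \cite{V}, \cite{M}). Our contribution is to make that comparison quantitative for explicit averaging operators, which can be composed without renormalizing.

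\subsection*{Notations}

We write $a\ll a'$ if $a\le Ca'$ with $C$ depending only on $\alpha$ and $\varphi$, and $a\asymp a'$ if also $a'\ll a$. The Euclidean norm is $|\cdot|$, the supremum norm is $\|\cdot\|_\infty$, and $e(t):=e^{2\pi it}$. A subset of $\T$ is {\it $\epsilon$-separated} if its distinct points are at least $\epsilon$ apart.

\subsection*{Outline of the paper}

Theorem 2 is proved in \S\S1--3. Ergodicity is in \S1. In \S2 we construct a random time $\tau$ for which every value of $\varphi_\tau(x)$ has small probability, and in \S3 we prove (\ref{main}). The remaining cases of theorem 1, which are not needed for theorem 2, are in \S4.

Except in the last subsection of \S4, the values of $\varphi$ are assumed to generate $\Z^d$.

\section*{\S1 Ergodicity}

\subsection*{Jumps and discontinuities}

The {\it jumps} of $\varphi$ are $\Delta_j:=\Phi(j)-\Phi(j-1)$, $j\in\Z_Q$. The group $\Gamma_0$ which they generate contains every difference $\Phi(i)-\Phi(j)$, and hence every $Q\Phi(i)=\sum_j(\Phi(i)-\Phi(j))$. Therefore
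\begin{equation}\label{jumps}
Q\Z^d\subset\Gamma_0\qquad\text{and}\qquad\varphi_Q(x)\in\Gamma_0\quad(x\in\T).
\end{equation}
Put
$$y_{j,n}:=\tfrac jQ-n\alpha,\qquad D_N:=\{y_{j,n}:\ j\in\Z_Q,\ 0\le n<N\}.$$
The points $y_{j,n}$ are distinct because $\alpha$ is irrational. Thus $\varphi_N$ is constant on each component of $\T\setminus D_N$, and it jumps by $\Delta_j$ at $y_{j,n}$ for $0\le n<N$.

Suppose that $p,q$ are coprime and $|q\alpha-p|<1/q$. For $0\le n<q$ the point $x+n\alpha$ is within $1/q$ of $x+np/q$, and the latter points are equally spaced. So for every $x$ and every arc $I$,
\begin{equation}\label{count}
\big|\#\{0\le n<q:\ x+n\alpha\in I\}-q\,m(I)\big|\le3 .
\end{equation}
As $\varphi$ is centered, this gives a form of the Denjoy--Koksma inequality:
\begin{equation}\label{DK}
\|\varphi_q\|_\infty\le3\sum_j|\Phi(j)|.
\end{equation}

\begin{named}{Spacing lemma}
Let $\alpha\in\BAD$, $b:=\inf_{n\ge1}n\|n\alpha\|$ and $\delta:=b/Q^2$. For every $N\ge1$:

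{\rm(a)} $D_N$ is $\delta/N$-separated;

{\rm(b)} for every $x$, each arc of length at least $3/(bN)$ contains one of the points $x+n\alpha$, $0\le n<N$.
\end{named}

\begin{proof}
(a) Distinct points of $D_N$ differ by $i/Q+s\alpha$ with $|s|<N$. If $s=0$, their distance is at least $1/Q$. Otherwise it is at least $\|Qs\alpha\|/Q\ge b/(Q^2N)$.

(b) By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le N$ and $|q\alpha-p|<1/N$. Then $q>bN$, so such an arc $I$ has $q\,m(I)>3$. Now apply (\ref{count}).
\end{proof}

\subsection*{Periods}

In the next two lemmas $\alpha$ is any irrational. Let $h$ be the indicator of a measurable, $T$-invariant subset of $\T\times\Z^d$. Its group of {\it periods} is
$$\Per:=\{v\in\Z^d:\ h(x,z+v)=h(x,z)\ \text{a.e.}\}.$$
The first lemma is a variant of a lemma of Oren \cite{Oren}, and the second follows the argument in \cite[\S1]{ABC}.

\begin{named}{Period lemma}
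If $v\in\Z^d$, $\|n_k\alpha\|\to0$ and $\limsup_k m([\varphi_{n_k}\in v+\Per])>0$, then $v\in\Per$.
\end{named}

\begin{proof}
Let $E_k:=[\varphi_{n_k}\in v+\Per]$. Translation is continuous in $L^1(\T)$. Passing to a subsequence, we may therefore assume that $\inf_km(E_k)>0$ and that $h(x+n_k\alpha,z)\to h(x,z)$ for a.e.\ $x$ and all $z$.

By invariance, $h(x,z)=h(x+n_k\alpha,z+v)$ for a.e.\ $x\in E_k$ and all $z$. Hence the set
$$\{x\in\T:\ h(x,z)=h(x,z+v)\ \text{for all }z\}$$
contains almost all of $\limsup_kE_k$, and so has positive measure. It is invariant under rotation by $\alpha$, since $h(x+\alpha,\cdot)$ is a translate of $h(x,\cdot)$. It therefore has full measure.
\end{proof}

\begin{named}{Jump lemma}
Suppose that there are $c>0$ and positive integers $n_k$ such that $\|n_k\alpha\|\to0$, each $D_{n_k}$ is $c/n_k$-separated, and
$$\sup_k\int_\T\dist(\varphi_{n_k},\Per)\,dm<\infty .$$
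Then $h$ is a.e.\ constant.
\end{named}

\begin{proof}
Fix $j\in\Z_Q$, and let $F_k$ be the union of the arcs $(y_{j,n}-c/n_k,\,y_{j,n})$, $0\le n<n_k$. By separation, $m(F_k)=c$ and
$$\varphi_{n_k}(x+c/n_k)=\varphi_{n_k}(x)+\Delta_j\qquad(x\in F_k).$$
By Markov's inequality there is $R$, independent of $k$, such that $\dist(\varphi_{n_k},\Per)\le R$ on at least half of $F_k$. This bound confines $\varphi_{n_k}$ to finitely many cosets of $\Per$. For one of them, say $v+\Per$, we thus have
$$\limsup_k m(F_k\cap[\varphi_{n_k}\in v+\Per])>0.$$
Translating by $c/n_k$ gives $\limsup_km([\varphi_{n_k}\in v+\Delta_j+\Per])>0$. By the period lemma, $v$ and $v+\Delta_j$ are periods, and hence so is $\Delta_j$.

Thus $\Gamma_0\subset\Per$. By (\ref{jumps}), the equation $h\circ T^Q=h$ now reads $h(x+Q\alpha,z)=h(x,z)$ a.e. Since $Q\alpha$ is irrational, $h$ is a.e.\ a function of $z$ alone. The equation $h\circ T=h$ then shows that each $\Phi(j)$ is a period, and these vectors generate $\Z^d$.
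\end{proof}

\begin{proof}[Proof of ergodicity and conservativity in theorem 2]
Let $n_k$ run through the denominators of the convergents of $\alpha$. By (\ref{DK}) and part (a) of the spacing lemma, the jump lemma applies. So $T$ is ergodic.

An invertible, ergodic transformation of a non-atomic space is conservative. Indeed, a wandering set of positive measure could be split into two pieces of positive measure, whose orbits would be disjoint invariant sets.
\end{proof}

\section*{\S2 The contraction lemma}

In this section and the next, $\alpha\in\BAD$ and $b,\delta$ are as in the spacing lemma. Fix an integer $L\ge18/(b\delta)$ and put $K:=L+3$.

\subsection*{Averaging operators}

Given $\theta\in\T^d$, define $U=U_\theta$ on functions $f:\T\to\mathbb C$ by $Uf(x):=e(\theta\cdot\varphi(x))f(x+\alpha)$. Then
$$U^nf(x)=e(\theta\cdot\varphi_n(x))\,f(x+n\alpha).$$
For $M\ge1$, let $\mathcal F_M$ be the space of functions which are constant on each component of $\T\setminus D_M$. We have $U^n\mathcal F_M\subset\mathcal F_{M+n}$ for $n\ge0$, so the operator
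$$A_M:=\frac1{2LM}\sum_{n=0}^{LM-1}\big(U^n+U^{n+2M}\big)$$
maps $\mathcal F_M$ into $\mathcal F_{KM}$.

\begin{named}{Contraction lemma}
For all $\theta\in\T^d$, $j\in\Z_Q$, $M\ge1$ and $f\in\mathcal F_M$,
$$\|A_Mf\|_\infty\le\Big(1-\frac{\|\theta\cdot\Delta_j\|^2}L\Big)\|f\|_\infty .$$
\end{named}

\begin{proof}
We may assume that $\|f\|_\infty=1$. Put $t:=\|\theta\cdot\Delta_j\|\in[0,\frac12]$ and $\omega:=e(\theta\cdot\Delta_j)$, and consider $g:=f+U^{2M}f\in\mathcal F_{3M}$. Explicitly,
$$g(x)=f(x)+e(\theta\cdot\varphi_{2M}(x))\,f(x+2M\alpha).$$

The function $f$ can be discontinuous only at points $y_{i,n}$ with $0\le n<M$, and $f(\cdot+2M\alpha)$ only at those with $2M\le n<3M$. Let $y$ be one of the $M$ points $y_{j,n}$ with $M\le n<2M$. Both functions are continuous at $y$, whereas $\varphi_{2M}$ jumps there by $\Delta_j$. The one-sided limits of $g$ at $y$ are therefore $u+w$ and $u+\omega w$, for some $u,w$ with $|u|,|w|\le1$. Now
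$$|u+w|^2+|u+\omega w|^2\le4+2|1+\omega|=4+4\cos\pi t=8\cos^2\tfrac{\pi t}2 .$$
So one of the two limits has modulus at most $2\cos\frac{\pi t}2\le2-2t^2$.

Since $D_{3M}$ is $\delta/(3M)$-separated, it follows that $|g|\le2-2t^2$ on an open arc of length $\delta/(6M)$ with endpoint $y$, and that the $M$ arcs so obtained are disjoint.

Let $x\in\T$. As $\delta/(6M)\ge3/(bLM)$, part (b) of the spacing lemma shows that each of these arcs contains a point $x+n\alpha$ with $0\le n<LM$. Since $|g|\le2$ everywhere,
\begin{equation*}
|A_Mf(x)|\le\frac1{2LM}\sum_{n=0}^{LM-1}|g(x+n\alpha)|\le\frac{2LM-2t^2M}{2LM}=1-\frac{t^2}L.\qedhere
\end{equation*}
\end{proof}

\subsection*{Random times}

Let $\xi_M$ be the sum of two independent random variables, one uniform on $\{0,\dots,LM-1\}$ and the other uniform on $\{0,2M\}$. Then $A_M=\mathbb E(U^{\xi_M})$ and $0\le\xi_M<(K-1)M$. For $k\ge1$ put
$$\tau_k:=\xi_1+\xi_K+\dots+\xi_{K^{k-1}},$$
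with independent summands, so that $0\le\tau_k<K^k$.

\begin{named}{Corollary}
Uniformly in $k\ge1$, $x\in\T$ and $z\in\Z^d$,
$$\Prob\,(\varphi_{\tau_k}(x)=z)\ll k^{-d/2}.$$
\end{named}

\begin{proof}
By independence, the characteristic function of $\varphi_{\tau_k}(x)$ is
$$\chi(\theta):=\mathbb E\,e(\theta\cdot\varphi_{\tau_k}(x))=\mathbb E\,(U^{\tau_k}1)(x)=(A_{K^{k-1}}\cdots A_KA_1\,1)(x).$$
The constant function $1$ belongs to $\mathcal F_1$, so $k$ applications of the contraction lemma give
$$|\chi(\theta)|\le\exp\Big(-\frac kL\max_j\|\theta\cdot\Delta_j\|^2\Big).$$
By (\ref{jumps}), $Q$ times each coordinate vector is an integer combination of the $\Delta_j$. Hence $\|Q\theta_i\|\ll\max_j\|\theta\cdot\Delta_j\|$ for $1\le i\le d$, and
$$|\chi(\theta)|\le\prod_{i=1}^d\exp(-ck\|Q\theta_i\|^2)$$
for some $c=c(\alpha,\varphi)>0$. By Fourier inversion,
\begin{equation*}
\Prob\,(\varphi_{\tau_k}(x)=z)\le\int_{\T^d}|\chi(\theta)|\,d\theta\le\Big(\int_{-1/2}^{1/2}e^{-ckt^2}dt\Big)^d\ll k^{-d/2}.\qedhere
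\end{equation*}
\end{proof}

\section*{\S3 Visits and theorem 2}

\subsection*{The upper bound}

We may assume that $N\ge K$. Let $k:=\lfloor\log_KN\rfloor$, so that $0\le\tau_k<N$. Whatever the value of $\tau_k$, every integer in $[0,N)$ has the form $n+\tau_k$ with $|n|<N$. Thus
$$\Psi_N(x,z)\le\#\{|n|<N:\ \varphi_{n+\tau_k}(x)=z\}.$$
Take expectations, and use $\varphi_{n+\tau_k}(x)=\varphi_n(x)+\varphi_{\tau_k}(x+n\alpha)$ together with the corollary:
$$\Psi_N(x,z)\le\sum_{|n|<N}\Prob\,\big(\varphi_{\tau_k}(x+n\alpha)=z-\varphi_n(x)\big)\ll\frac N{k^{d/2}}\ll\frac N{(\log N)^{d/2}}.$$
This is the first inequality in (\ref{main}).

\subsection*{The lower bound}

We use a well known estimate. See \cite{CIL} for variances of ergodic sums over rotations, and \cite[\S3.3]{CC} for related work on their coincidences.

\begin{named}{Variance lemma}
For $N\ge2$ and $0\le n<N$, we have $\int_\T|\varphi_n|^2\,dm\ll\log N$.
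\end{named}

\begin{proof}
As $\varphi$ is a centered step function, $\widehat\varphi(0)=0$ and $|\widehat\varphi(r)|\ll1/|r|$ for $r\ne0$. By Parseval's identity,
$$\int_\T|\varphi_n|^2\,dm=\sum_{r\ne0}|\widehat\varphi(r)|^2\Big|\sum_{s=0}^{n-1}e(rs\alpha)\Big|^2
\ll\sum_{r\ge1}\frac{\min(N^2,\|r\alpha\|^{-2})}{r^2}.$$
The terms with $r\ge N^2$ contribute $O(1)$. For each integer $R\ge1$, the points $r\alpha$, $0\le r<2R$, are $b/(2R)$-separated, so
$$\sum_{R\le r<2R}\frac1{r^2\|r\alpha\|^2}\le\frac2{R^2}\sum_{s\ge1}\Big(\frac{2R}{bs}\Big)^2\ll1 .$$
The range $1\le r<N^2$ is covered by $O(\log N)$ such dyadic blocks.
\end{proof}

\begin{proof}[Proof of theorem 2]
Only the second inequality in (\ref{main}) remains. By the variance lemma and Chebyshev's inequality, there is a constant $C$ such that the set $B:=\{z\in\Z^d:|z|^2\le C\log N\}$ satisfies $m([\varphi_n\in B])\ge\frac12$ for all $0\le n<N$. Summing over $n$ and applying the Cauchy--Schwarz inequality, we get
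$$\frac{N^2}4\le\Big(\int_\T\sum_{z\in B}\Psi_N(x,z)\,dx\Big)^2\le\#B\int_\T\sum_{z\in\Z^d}\Psi_N(x,z)^2\,dx .$$
The last sum counts the pairs $0\le n,n'<N$ with $\varphi_n(x)=\varphi_{n'}(x)$. For $n\le n'$ this equation says that $\varphi_{n'-n}(x+n\alpha)=0$. So the sum is at most $2\sum_{n=0}^{N-1}\Psi_N(x+n\alpha,0)$, whose integral is $2N\int_\T\Psi_N(x,0)\,dx$. Since $\#B\ll(\log N)^{d/2}$, we conclude that
\begin{equation*}
\int_\T\Psi_N(x,0)\,dx\ge\frac N{8\,\#B}\gg\frac N{(\log N)^{d/2}}.\qedhere
\end{equation*}
\end{proof}

\section*{\S4 The remaining cases of theorem 1}

\subsection*{Other rotation numbers}

Let $\alpha\notin\BAD$ be irrational, and let $h$ and $\Per$ be as in \S1. We show that $h$ is constant by checking the hypotheses of the jump lemma.

We need the following facts about continued fractions (see \cite{Kh}). If $p/q$ is a convergent of $\alpha$ and $q'$ is the next denominator, then
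$$|q\alpha-p|<\frac1{q'}\qquad\text{and}\qquad\|s\alpha\|>\frac1{2q'}\quad(0<|s|<q').$$
Moreover, since $\alpha\notin\BAD$, there is a sequence of convergents along which $q'/q\to\infty$. From now on $p/q$ runs through this sequence.

Consider
$$\psi^{(q)}(x):=\sum_{i=0}^{q-1}\varphi(x+ip/q).$$
This function is $1/q$-periodic, and is constant on each arc $[\frac i{qQ},\frac{i+1}{qQ})$. So each of its values is taken on a set of measure at least $1/Q$. Counting equally spaced points in arcs, as for (\ref{DK}), gives $\|\psi^{(q)}\|_\infty\le\sum_j|\Phi(j)|$. Hence these values lie in a finite set independent of $q$.

Put $V:=\sum_j|\Delta_j|$. Since $\int_\T|\varphi(x+t)-\varphi(x)|\,dx\le V|t|$, we have
\begin{equation}\label{approx}
\int_\T|\varphi_q-\psi^{(q)}|\,dm\le\frac{Vq}{q'} .
\end{equation}
Both functions are $\Z^d$-valued, so $m([\varphi_q\ne\psi^{(q)}])\to0$. By the period lemma, a vector which is a value of $\psi^{(q)}$ for infinitely many $q$ is a period. Therefore $\psi^{(q)}$ takes its values in $\Per$ for all large $q$.

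Now let $r:=\lfloor q'/(Qq)\rfloor$ and $n:=rq$. For large $q$ we have $q'/(2Q)\le n\le q'/Q$, and the three hypotheses hold for these times $n$:
\begin{itemize}
\item $\|n\alpha\|\le r/q'\le1/q\to0$.
\item If $0<|s|<n$, then $\|i/Q+s\alpha\|\ge\|Qs\alpha\|/Q>1/(2Qq')$ for every integer $i$. So $D_n$ is $1/(4Q^2n)$-separated.
\item The function $\varphi_n$ is a sum of $r$ translates of $\varphi_q$, and $\dist(\cdot,\Per)$ is subadditive. So by (\ref{approx}),
$$\int_\T\dist(\varphi_n,\Per)\,dm\le r\int_\T|\varphi_q-\psi^{(q)}|\,dm\le V.$$
\end{itemize}
Together with \S1, this shows that $T$ is ergodic on $\T\times\Z^d$ for every irrational $\alpha$.

\subsection*{Other groups of values}

Finally, let $\varphi$ be $\R^d$-valued. We may assume that $\varphi\ne0$. The group $\Lambda$ generated by its values is finitely generated and torsion free, hence isomorphic to some $\Z^{d'}$. By the case already proved, $T$ is ergodic on $(\T\times\Lambda,m\times\#)$.

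Let $h$ be a bounded, measurable, $T$-invariant function on $\T\times\Gamma$. For a.e.\ $y\in\Gamma$, the function $(x,z)\mapsto h(x,y+z)$ is invariant on $\T\times\Lambda$, and so is a.e.\ constant. By Fubini's theorem, $h(x,y)=H(y)$ a.e., where $H$ is invariant under translation by $\Lambda$. As $\Lambda$ is dense in $\Gamma$, the function $H$ is a.e.\ constant. Thus $T$ is ergodic, and conservativity follows as in \S1. This proves theorem 1.\qed

\begin{thebibliography}{ADDS}

\bibitem[A]{A} J. Aaronson, {\it Rational ergodicity, bounded rational ergodicity and some continuous measures on the circle}, Israel J. Math. {\bf 33} (1979), 181--197.

\bibitem[ABC]{ABC} J. Aaronson, M. Bromberg and N. Chandgotia, {\it Rational ergodicity of step function skew products}, arXiv:1703.09003.

\bibitem[ABN]{ABN} J. Aaronson, M. Bromberg and H. Nakada, {\it Discrepancy skew products and affine random walks}, arXiv:1603.07233.

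\bibitem[AK]{AK} J. Aaronson and M. Keane, {\it The visits to zero of some deterministic random walks}, Proc. London Math. Soc. (3) {\bf 44} (1982), 535--553.

\bibitem[ADDS]{ADDS} A. Avila, D. Dolgopyat, E. Duryev and O. Sarig, {\it The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. {\bf 207} (2015), 653--717.

\bibitem[BFRT]{BFRT} H. Bruin, C. Fougeron, D. Ravotti and D. Terhesiu, {\it On asymptotic expansions of ergodic integrals for $\Z^d$-extensions of translation flows}, arXiv:2402.02266.

\bibitem[BS]{BS} A. I. Bufetov and B. Solomyak, {\it On the modulus of continuity for spectral measures in substitution dynamics}, arXiv:1305.7373.

\bibitem[CC]{CC} G. Cohen and J.-P. Conze, {\it Empirical process sampled along a stationary process}, arXiv:2301.11576.

\bibitem[CIL]{CIL} J.-P. Conze, S. Isola and S. Le Borgne, {\it Diffusive behaviour of ergodic sums over rotations}, Stoch. Dyn. {\bf 19} (2019).

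\bibitem[CK]{CK} J.-P. Conze and M. Keane, {\it Ergodicit\'e d'un flot cylindrique}, S\'eminaire de Probabilit\'es I, Univ. Rennes, 1976.

\bibitem[CP]{CP} J.-P. Conze and A. Pi\c{e}kniewska, {\it On multiple ergodicity of affine cocycles over irrational rotations}, Israel J. Math. {\bf 201} (2014), 543--584.

\bibitem[DS]{DS} D. Dolgopyat and O. Sarig, {\it Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.

\bibitem[Kh]{Kh} A. Ya. Khintchine, {\it Continued fractions}, Noordhoff, Groningen, 1963.

\bibitem[M]{M} K. D. Merrill, {\it Cohomology of step functions under irrational rotations}, Israel J. Math. {\bf 52} (1985), 320--340.

\bibitem[O]{Oren} I. Oren, {\it Ergodicity of cylinder flows arising from irregularities of distribution}, Israel J. Math. {\bf 44} (1983), 127--138.

\bibitem[V]{V} W. A. Veech, {\it Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. {\bf 140} (1969), 1--33.

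\end{thebibliography}

\end{document}
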